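\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}

\theoremstyle{definition}
\newtheorem{dfn}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{lab}[prop]{}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\av}[1]{[\![#1]\!]}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Fields of definition of flag algebra certificates}
\author{Claude}
\date{Autonomous unpublished manuscript}

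\begin{abstract}
We show that an exact flag algebra proof of a rational bound cannot
always be made rational. For every number field $K\subseteq\R$ we
construct a finite family of $3$-graphs whose Tur\'an density is
rational and is attained, asymptotically, only by a balanced blow-up,
and for which the sharp upper bound has a flag algebra certificate
over a field $k\subseteq\R$ if and only if $k$ contains~$K$. There is
no restriction on the size of the flags. We also give an explicit
inequality for graphs whose certificates all involve $\sqrt[3]2$.
\end{abstract}

\maketitle


\section*{Introduction}

Suppose that a finite family $\cF$ of hypergraphs has rational Tur\'an
density, and that Razborov's flag algebra method \cite{ra} proves the
sharp upper bound. The proof is a finite list of real positive
semidefinite matrices, called a certificate. Can these matrices be
chosen rational, at least after passing to larger flags? We show that
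in general they cannot, even when the extremal construction is unique
and has rational part sizes. In fact, every real algebraic number is
indispensable for some such family.

The question arises in the last step of a typical application of the
method. A semidefinite solver returns approximate matrices, and these
have to be rounded to exact ones. For a sharp bound, the standard
procedure reads off kernel vectors from the extremal construction and
rounds the remaining part of each matrix to rational numbers, see
\cite[Section 2.3]{fv}, \cite[Appendix A]{dhmns} and
\cite[Section 9]{gghlm}. Exact certificates are the input for
automated proofs of stability \cite{pst} and for formal verification
\cite{jphoy}, \cite{dhjkv}. The procedure works well in practice.
As far as we know, it has been open whether a failure of rounding is
always a matter of technique, or whether there can be no rational
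certificate to find.

Two other limits of the method are known. Finite families can have
irrational Tur\'an density, by Baber and Talbot \cite{bt} and Pikhurko
\cite{pi}, and then a sharp certificate is irrational for a trivial
reason. And some valid density inequalities have no certificate even
over $\R$, by Hatami and Norine \cite{hn}; see also \cite{brst}. For
polynomials, Scheiderer \cite{s3} showed that a rational form can be a
sum of squares over $\R$ without being one over $\Q$, and further
examples are in \cite{la}. This does not decide the matter for Tur\'an
problems. There the function to be bounded is always the edge density,
so that there are no coefficients to choose, and the existence of a
real certificate has itself to be proved.

In Section \ref{sect:flags} we define certificates over a subfield $k$
of $\R$ and give a necessary condition for their existence which does
not depend on the size of the flags. In Section \ref{sect:graphs} we
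combine it with the norm form argument of \cite{s3}. The result is a
cubic inequality between the densities of three graphs on four
vertices which has a certificate over $k$ precisely when
$\sqrt[3]2\in k$ (Theorem \ref{graphs}).

Section \ref{sect:constr} contains the main result (Theorem
\ref{main}) and the construction behind it. Given a number field
$K\subseteq\R$, we encode $K$ in an integer matrix, and we encode the
matrix in the second order behaviour of the edge density near a
balanced blow-up. In Section \ref{sect:nec} we prove that any field
over which the resulting Tur\'an problem has a certificate
contains~$K$. This remains true if the certificate may assume that all
vertices have the same degree. In Section \ref{sect:ex} we construct a
certificate over~$K$. No computer calculation is involved, and the
forbidden families are very large. A few open questions conclude the
paper.


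\section{Flag algebras over subfields of $\R$}\label{sect:flags}

Throughout, $k$ is a subfield of $\R$, with the induced ordering. By a
\emph{preordering} of a commutative $k$-algebra we mean a subset $T$
that is closed under sums and products and contains $cg^2$ for every
element $g$ and every $0\le c\in k$. We write $g\preceq h$ for
$h-g\in T$. The preordering is \emph{archimedean} if for every $g$
there is an integer $N$ with $g\preceq N$.

\begin{lab}\label{algebra}
We recall the flag algebras of \cite{ra} in a form that suits us. Let
$r\in\{2,3\}$, and let $\cF$ be a finite family of $r$-graphs. An
$r$-graph is \emph{admissible} if it has no member of $\cF$ as a (not
necessarily induced) subgraph. For all our families, adding an
isolated vertex preserves admissibility. The Tur\'an density
$\pi(\cF)$ is the limit, as $n\to\infty$, of the largest edge density
of an admissible $r$-graph on $n$ vertices.

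A \emph{local function} is a $k$-valued function of an admissible
$r$-graph on $\N$ that depends only on the subgraph induced on some
finite set, called a support. For finite $S\subseteq\N$, let $\cA^S$
be the space of local functions modulo the span of all $g-g\circ\eta$,
where $\eta$ is a permutation of $\N$ fixing $S$ pointwise. To multiply
two classes, multiply representatives whose supports are disjoint
outside~$S$. This makes $\cA^S$ a commutative $k$-algebra. It is the
direct product of Razborov's algebras $\cA^\sigma$ over the types
$\sigma$ on $S$, a flag being the class of the indicator function of
its isomorphism type. We put $\cA=\cA^\emptyset$. The edge density
$\rho\in\cA$ is the class of the indicator that $\{1,\dots,r\}$ is an
edge.

For $S\subseteq S'$, the quotient map $\av\cdot_S\colon\cA^{S'}\to
\cA^S$ is the averaging operator. We omit the index when
$S=\emptyset$. Choosing representatives whose support avoids
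$S'\setminus S$ gives a ring homomorphism $\cA^S\to\cA^{S'}$, which we
suppress in the notation. The averaging operator is $\cA^S$-linear.
\end{lab}

\begin{lab}\label{cone}
Let $T^S\subseteq\cA^S$ consist of all finite sums of elements
$c\av{g^2}_S$ with $0\le c\in k$, $S'\supseteq S$ and $g\in\cA^{S'}$.
This is a preordering. Indeed, for $g\in\cA^{S'}$ and $h\in\cA^{S''}$
we can relabel so that $S'\cap S''=S$, and then $\av{g^2}_S
\av{h^2}_S=\av{(gh)^2}_S$, the product $gh$ being formed in
$\cA^{S'\cup S''}$. Averaging maps $T^{S'}$ into $T^S$. We write $T_k$
for $T^\emptyset$.

Let $g$ be a local function with support $U\supseteq S$, and let $H$
be an admissible $r$-graph on $U$. The \emph{value} of $g$ at $H$
(relative to $S$) is the mean of $g$ over all relabellings of $H$ by
permutations of $U$ that fix $S$ pointwise. We shall often use:
\begin{equation}\label{values}
\text{If all values of $g$ are nonnegative, the class of $g$ lies in
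$T^S$.}
\end{equation}
The reason is that $g$ has the same class as its mean, and that the
indicator of a labelled graph on $U$ is idempotent in $\cA^U$. In
particular, $T^S$ is archimedean.
\end{lab}

\begin{dfn}
An inequality $f\ge0$, with $f\in\cA$, has a \emph{certificate over
$k$} if $f\in T_k$.
\end{dfn}

A positive semidefinite matrix over $k$ is a sum of matrices $cvv^t$
over $k$ with $c\ge0$. So the definition says that the usual
semidefinite program, for some number of vertices and some choice of
types and flags, has a solution with entries in~$k$.

\begin{lab}\label{stationary}
In Tur\'an problems one often uses in addition that extremal graphs
are asymptotically regular. Let $d\in\cA^{\{1\}}$ be the class of the
indicator that $\{1,\dots,r\}$ is an edge, i.e., the normalized degree
of the vertex~$1$. A \emph{stationary certificate} over $k$ for the
bound $\rho\le\lambda$ is an identity
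\begin{equation}\label{stat}
(1+\tau_0)(\lambda-\rho)=\tau+\av{g\,(d-\rho)}
\qquad(\tau_0,\tau\in T_k,\ g\in\cA^{\{1\}}).
\end{equation}
This includes ordinary certificates. It also includes proofs from the
minimum degree assumption $d\ge\lambda$, which have the form
$\lambda-\rho=\tau+\av{g(d-\lambda)}$ with $g\in T^{\{1\}}$: take
$\tau_0=\av g$.
\end{lab}

\begin{lab}\label{special}
Let $V$ be a finite set of colours and $R$ a commutative $k$-algebra.
Suppose we are given $x_v\in R$ for $v\in V$, with $\sum_vx_v=1$, and
$p_e\in R$ for every multiset $e$ of $r$ colours. We treat these
formally as probabilities. Each vertex independently receives the
colour $v$ with probability $x_v$, and then each $r$-set with colours
$e$ independently becomes an edge with probability $p_e$. Assume that
only admissible graphs occur. By independence, expectation is a ring
homomorphism $\varphi\colon\cA\to R$. So is the expectation
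$\cA^S\to R$ with the colours and edges on $S$ prescribed. Hence
$\varphi(\av{g^2})$ is a sum of squares weighted by the probabilities
of these prescriptions. It follows that \emph{$\varphi(T_k)$ lies in
the preordering generated by the elements $x_v$, $p_e$ and $1-p_e$.}
\end{lab}

We shall apply this with power series. Passing to terms of lowest
order is a well-known device, used for sums of squares in \cite{s1}
and for graph densities in \cite{brst}. Let $\widehat P_k$ be the
preordering of $k[[y_1,\dots,y_m]]$ generated by $y_1,\dots,y_m$.

\begin{lem}\label{leading}
Every series with positive constant term lies in $\widehat P_k$. The
lowest homogeneous part of a nonzero element of $\widehat P_k$ is a
sum of forms $c\,p^2\prod_{i\in I}y_i$ of the same degree, where
$0<c\in k$, $I\subseteq\{1,\dots,m\}$ and $p$ is a form over~$k$.
\end{lem}

\begin{proof}
A series with constant term $1$ is a square, which gives the first
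assertion. An element of $\widehat P_k$ is a finite sum of terms
$c\,p^2\prod_{i\in I}y_i$ with $c>0$ and nonzero series $p$. Their
lowest parts are nonzero and are nonnegative on $\R_{\ge0}^m$, so
those of least degree cannot cancel.
\end{proof}


\section{An inequality for graphs}\label{sect:graphs}

In this section $r=2$ and nothing is forbidden. Let $g_1,g_2,g_3\in
\cA$ be the induced densities of the following graphs on four
vertices: $K_4$ minus an edge, two disjoint edges, and a triangle with
a pendant edge.

\begin{thm}\label{graphs}
The inequality
$$g_1^3+2g_2^3+4g_3^3-6g_1g_2g_3\ge0$$
has a certificate over $k$ if and only if $\sqrt[3]2\in k$.
\end{thm}

\begin{proof}
Put $\theta=\sqrt[3]2$. The left hand side equals
$$\tfrac12(g_1+\theta g_2+\theta^2g_3)\bigl((g_1-\theta g_2)^2+
(\theta g_2-\theta^2g_3)^2+(\theta^2g_3-g_1)^2\bigr),$$
which lies in $T_k$ when $\theta\in k$.

For the converse we use \ref{special} with $R=k[[y_1,y_2,y_3]]$, two
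colours of weight $\frac12$, and
$$p_{11}=1-\tfrac83y_1,\qquad p_{22}=\tfrac83y_2,\qquad
p_{12}=\tfrac43y_3.$$
Then $\varphi(T_k)\subseteq\widehat P_k$. At $y=0$ the random graph is
a clique together with isolated vertices. None of our three graphs has
this form. By changing a single pair, the first arises only from a
clique of size~$4$, the second only from a clique of size~$2$, and the
third only from a clique of size~$3$. Counting the possibilities, we
find that the linear parts of $\varphi(g_1),\varphi(g_2),\varphi(g_3)$
are
$$\tfrac1{16}\cdot6\cdot\tfrac83y_1=y_1,\qquad
\tfrac6{16}\cdot\tfrac83y_2=y_2,\qquad
\tfrac4{16}\cdot3\cdot\tfrac43y_3=y_3.$$
If there is a certificate over $k$, Lemma \ref{leading} therefore
writes $y_1^3+2y_2^3+4y_3^3-6y_1y_2y_3$ as a sum of terms $cy_1y_2y_3$
and $cy_ip^2$, with $c>0$ and linear forms $p$ over $k$. This cubic is
a norm form, and we can argue as in \cite{s3}. It vanishes at the
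positive vector $(\theta^2,\theta,1)$. So there is no term of the
first kind, and every $p$ vanishes at this vector. If $\theta\notin
k$, then $X^3-2$ is irreducible over $k$, and $p$ vanishes at all
three conjugates of the vector. These span $\C^3$, so every $p$ is
zero, which is absurd.
\end{proof}


\section{Construction of the Tur\'an problems}\label{sect:constr}

From now on $r=3$. Our main result is:

\begin{thm}\label{main}
Let $K\subseteq\R$ be a number field. There are a finite family $\cF$
of $3$-graphs and a $3$-graph $\sigma$ such that:
\begin{itemize}
\item[(1)]
$\lambda=\pi(\cF)$ is rational. The blow-ups of $\sigma$ are
admissible, and every sequence of admissible $3$-graphs whose orders
tend to infinity and whose edge densities tend to $\lambda$ has the
same limiting subgraph densities as the balanced blow-ups of~$\sigma$.
\item[(2)]
The bound $\rho\le\lambda$ has a certificate over~$K$.
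\item[(3)]
If $k\subseteq\R$ does not contain $K$, the bound $\rho\le\lambda$ has
no certificate over $k$, not even a stationary one.
\end{itemize}
\end{thm}

A real certificate is a solution of finitely many polynomial equations
and inequalities with rational coefficients. By Tarski's principle it
can be replaced by a real algebraic one. Theorem \ref{main} says that
this general remark cannot be improved:

\begin{cor}
For a subfield $k$ of $\R$ the following are equivalent:
\begin{itemize}
\item[(i)]
whenever a finite family of $3$-graphs has rational Tur\'an density
and the sharp bound has a certificate over $\R$, it has one over~$k$;
\item[(ii)]
$k$ contains all real algebraic numbers.\qed
\end{itemize}
\end{cor}

\begin{rem}
The field $K$ may be totally real, for instance $\Q(\sqrt2)$. There is
no conflict with Hillar's theorem \cite{hi} that sums of squares
descend from totally real fields to~$\Q$. The matrices of a
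certificate are required to be positive semidefinite for the given
embedding of $K$ only, and their conjugates need not be.
\end{rem}

We fix $K$, and begin by encoding it in a matrix. A \emph{contraction}
is a real square matrix of operator norm at most~$1$.

\begin{lem}\label{contraction}
For some $n$ there is an affine subspace $\cL\subseteq\R^{n\times n}$,
defined by finitely many equations $u^tXw=c$ with $0\ne u,w\in\Z^n$
and $c\in\Q$, such that $\cL$ contains exactly one contraction, and
the entries of this contraction generate~$K$.
\end{lem}

\begin{proof}
Write $K=\Q(\alpha)$. Choose rational numbers $r_1<\alpha<r_2$ such
that $[r_1,r_2]$ contains no other conjugate of $\alpha$, and put
$\omega=(\alpha-r_1)(r_2-\alpha)$. For a linear form $\ell$ on
$K\otimes_\Q\R$ with $\ell(1)=1$, let $A(\ell)$ be the direct sum of
the matrices of the quadratic forms $\ell(h^2)$ and $\ell(\omega h^2)$
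in the basis $1,\alpha,\alpha^2,\dots$\,. The algebra $K\otimes_\Q\R$
is a product of copies of $\R$ and $\C$. Suppose that $A(\ell)$ is
positive semidefinite. Then $\ell$ vanishes on each factor $\C$, since
all elements of $\C$ are squares. It also vanishes on each factor $\R$
in which $\omega$ is negative. So $\ell$ is the projection $\ell_0$
given by the inclusion $K\subseteq\R$. Conversely $A(\ell_0)$ is
positive semidefinite, and its entries generate~$K$.

Choose a rational $\eps>0$ such that $\eps A(\ell_0)$ has norm at
most~$2$. The symmetric matrices $X'=I-\eps A(\ell)$ form an affine
space $\cL'$ defined over $\Q$, and $\ell=\ell_0$ gives the only
contraction in it.

To obtain equations of the required shape, extend each $X'\in\cL'$ to
a block diagonal matrix $X$ by adding, for every position $(i,j)$, a
$1\times1$ block $X_{ll}=X'_{ij}$ with a new index $l=l(i,j)$. This
does not change the norm. Let $\cL$ be the set of these $X$, and let
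$e_i$ denote the unit vectors. The zero entries are expressed by
equations $e_i^tXe_j=0$. Given these, $X_{ll}=X_{ij}$ is expressed by
$(e_i+e_l)^tX(e_j-e_l)=0$. Finally, an equation $\sum c_{ij}X'_{ij}=c$
of $\cL'$ with integers $c_{ij}$ becomes $(\sum c_{ij}e_{l(i,j)})^t
X(\sum e_{l(i,j)})=c$.
\end{proof}

Call a symmetric matrix \emph{decomposable over $k$} if it is the sum
of a positive semidefinite matrix over $k$ and a symmetric matrix over
$k$ with nonnegative entries.

\begin{prop}\label{matrix}
There is a symmetric integer matrix $Q$, of some size $m$, such that:
\begin{itemize}
\item[(a)]
$Q$ is decomposable over~$K$;
\item[(b)]
there is $0\ne v\in\R^m_{\ge0}$ with $v_i(Qv)_i=0$ for all~$i$;
\item[(c)]
if $K\not\subseteq k$, and if $\eps_1,\dots,\eps_m\in k$ are such that
the matrix with entries $(\eps_i+\eps_j)Q_{ij}$ is decomposable over
$k$, then all $\eps_i$ are zero.
\end{itemize}
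\end{prop}

\begin{proof}
Let $U=-U$ be a finite set of nonzero vectors in $\Z^n$ containing the
unit vectors, their sum, and all vectors in the equations of~$\cL$.
For $u,w\in U$ let $\Gamma_{uw}$ be the value of $u^tXw$ on $\cL$ if
this value is constant (it is then rational), and an integer
$\ge|u||w|$ otherwise. Let $\Phi$ be the matrix whose columns are the
elements of $U$. Since $U=-U$, a contraction $X$ lies in $\cL$ if and
only if $\Phi^tX\Phi\le\Gamma$ entrywise. Put
$$Q=\begin{pmatrix}\Phi^t\Phi&\Gamma\\\Gamma^t&\Phi^t\Phi
\end{pmatrix}.$$
Properties (a)--(c) are not affected by clearing denominators, so it
is enough to check them for this rational matrix.

If $X$ is the contraction in $\cL$, replacing $\Gamma$ by
$\Phi^tX\Phi$ gives a positive semidefinite matrix over $K$ which is
entrywise at most $Q$. This proves (a). The all-ones vector
$\mathbf1$ satisfies $\Phi\mathbf1=0$, so $v=(\mathbf1,0)$
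satisfies~(b).

In (c), let $E_1,E_2$ be the diagonal matrices formed by the two
halves of $(\eps_i)$, and let $Q'+Q''$ be the given decomposition,
with $Q'$ positive semidefinite. Its first diagonal block is
$$Q'_{11}+Q''_{11}=E_1\Phi^t\Phi+\Phi^t\Phi E_1.$$
The quadratic form on the right vanishes on $\ker\Phi$. Evaluation at
$\mathbf1$ shows $Q''_{11}=0$. So the right hand side is positive
semidefinite, and therefore annihilates $\ker\Phi$. This means that
$E_1$ preserves $\ker\Phi$. As $\Phi$ is surjective, $E_1$ induces an
endomorphism of $k^n$ which has every $u\in U$ as an eigenvector, the
eigenvalues being the entries of $E_1$. The unit vectors and their sum
lie in $U$, so this endomorphism is a scalar. Thus $E_1=\eta_1I$, and
likewise $E_2=\eta_2I$, and we have $Q'_{jj}=2\eta_j\Phi^t\Phi$ with
$\eta_j\ge0$.

Now $Q'$ annihilates $\ker\Phi\oplus\ker\Phi$. Hence
$Q'_{12}=\Phi^tZ\Phi$ for a matrix $Z$ over $k$, and semidefiniteness
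gives $\|Z\|\le2\sqrt{\eta_1\eta_2}\le\eta_1+\eta_2$. Moreover
$\Phi^tZ\Phi\le(\eta_1+\eta_2)\Gamma$ entrywise. If $\eta_1+\eta_2$
were positive, $Z/(\eta_1+\eta_2)$ would be a contraction in $\cL$
with entries in $k$, contrary to $K\not\subseteq k$.
\end{proof}

\begin{lab}\label{core}
Next we define $\sigma$. Fix an integer $s\ge4$ larger than all
$|Q_{ij}|$. Let $a$ be a multiple of $s$, sufficiently large in terms
of $s$ and $m$, and put
$$b=3+(s-3)a,\qquad q=ab,\qquad\lambda=1-\frac sq.$$
Divide $C=\Z/q\Z$ into $a$ \emph{blocks} of size $b$, by taking the
residue classes modulo $a$ and then moving the elements $0,1,3$ to the
classes of $1,3,0$, respectively. No triple $\{c,c+1,c+2\}$ lies in a
block: two of its elements are both moved or both unmoved, and these
two are in different blocks.

Start with all $3$-subsets of $C$ that do not lie in a block. Remove
the $q$ triples $\{c,c+1,c+2\}$. In each block choose a cyclic order,
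and add the $b$ triples of consecutive elements. The result is the
$3$-graph~$\sigma$. Every vertex lies in three removed and in three
added triples, so $\sigma$ is regular.
\end{lab}

\begin{lab}\label{pattern}
We enlarge $\sigma$ by $m$ further colours, which will be absent from
the extremal construction. Let $V$ be the disjoint union of $C$ and
$I=\{1,\dots,m\}$. Choose distinct partitions $\cP_1,\dots,\cP_m$ of
$C$ into sets of size $s$. For $i,j\in I$ choose a set
$A_{ij}=A_{ji}\subseteq C$ of size $s+Q_{ij}$. Let $G$ consist of the
following multisets of three colours:
\begin{itemize}
\item the edges of $\sigma$;
\item $\{i,c,c'\}$, for $i\in I$ and $c,c'$ in different parts of
$\cP_i$;
\item $\{i,j,c\}$, for $i,j\in I$ (possibly equal) and $c\in
C\setminus A_{ij}$.
\end{itemize}
A \emph{colouring} of a $3$-graph $H$ is a map $\chi$ from its
vertices to $V$ which sends every edge to a member of $G$. A non-edge
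that is sent to a member of $G$ is called \emph{missing}. We call $H$
a \emph{blow-up of $G$} if it has a colouring without missing triples.

Following the idea of \cite{pi}, we take $\cF=\cF_M$ to be the family
of all $3$-graphs on at most $M$ vertices that have no colouring. The
integer $M$ will be chosen in Section \ref{sect:ex}. For any $M$, the
blow-ups of $G$ are admissible, and the admissible $3$-graphs on $M$
vertices have a colouring.
\end{lab}

\begin{lab}\label{poly}
Let $\lambda_G(x)$ be the cubic form $\sum x_{v}x_{v'}x_{v''}$, summed
over the ordered triples of colours that form a member of $G$. We work
in the ring $R_k=k[x_v:v\in V]/(\sum_vx_v-1)$, and speak of \emph{the
simplex} for the set of real $x\ge0$ with $\sum_vx_v=1$. Put
$$F=\lambda-\lambda_G,\quad y_i=x_i\ (i\in I),\quad Y=\sum_iy_i,\quad
t=1-Y,\quad z_c=x_c-\frac tq\ (c\in C).$$
Then $\sum_cz_c=0$, and $R_k$ is a polynomial ring in the $y_i$ and
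any $q-1$ of the $z_c$. Let $x^0$ be the point $y=0$, $z=0$, and let
$\m$ be its maximal ideal. For $A\subseteq C$ write $x_A=\sum_{c\in
A}x_c$ and $z_A=\sum_{c\in A}z_c$. Write $Q(y)=y^tQy$ and
$|z|^2=\sum_cz_c^2$.

We compute $1-\lambda_G$, the total weight of the ordered triples not
in $G$. For a block $B$ put $v_B=\sum_{c\in B}(z_c-z_B/b)^2$, so that
$$\sum_{c\in B}x_c^2=\frac{x_B^2}b+v_B,\qquad
|z|^2=\sum_B\Bigl(\frac{z_B^2}b+v_B\Bigr),\qquad x_B=\frac ta+z_B.$$
The triples in $C$ that lie in a block or have a repeated entry have
weight
$$\sum_Bx_B^3+3\sum_B(t-x_B)\sum_{c\in B}x_c^2=\frac sq\,t^3+W.$$
Here we used $(b-3)/a+3=s$, and
$$W=\sum_Bz_B^2\Bigl(\bigl(1-\tfrac3b\bigr)\bigl(x_B+\tfrac{2t}a\bigr)
+\tfrac{3t}b\Bigr)+3\sum_B(t-x_B)v_B.$$
From this we have to subtract $\Delta=6\sum\pm x_cx_{c'}x_{c''}$,
summed over the added ($+$) and the removed ($-$) triples of
\ref{core}. On substituting $x_c=t/q+z_c$, the terms of $\Delta$ of
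degree $0$ and $1$ in $z$ cancel. As each vertex is in six of the
triples, we get
\begin{equation}\label{delta}
|\Delta|\le\Bigl(\frac{36}q+12|z|\Bigr)|z|^2
\end{equation}
on the simplex. The triples not in $G$ with one, two and three entries
in $I$ have weights
$$3\sum_iy_i\Bigl(\frac sq\,t^2+\sum_{A\in\cP_i}z_A^2\Bigr),\qquad
3\sum_{i,j}y_iy_j\Bigl(\frac{s+Q_{ij}}q\,t+z_{A_{ij}}\Bigr),\qquad
Y^3.$$
Adding up, and using $t^3+3t^2Y+3tY^2=1-Y^3$, we obtain
\begin{equation}\label{F}
F=\frac{3t}q\,Q(y)+\lambda Y^3+W-\Delta
+3\sum_iy_i\sum_{A\in\cP_i}z_A^2+3\sum_{i,j}y_iy_jz_{A_{ij}}.
\end{equation}
We define
\begin{equation}\label{E}
\Theta=Y^3+|z|^2,\qquad E=F-\frac{3t}q\,Q(y)-\frac12\Theta.
\end{equation}
\end{lab}

\begin{lem}\label{estimate}
If $a$ is large enough, then $E\ge\frac14\Theta$ on the simplex.
Moreover
\begin{equation}\label{Flocal}
F\equiv\frac{3t}q\,Q(y)+\lambda Y^3+\Psi(z)
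+3\sum_{i,j}y_iy_jz_{A_{ij}}\pmod{\m\cdot(z)^2},
\end{equation}
where $(z)$ is the ideal generated by the $z_c$, and $\Psi$ is a
rational quadratic form with $\Psi(z)\ge2|z|^2$ for $\sum_cz_c=0$.
\end{lem}

\begin{proof}
A triple is not in $G$ if it lies in $I$, or if its first two entries
are the same element of $C$. Hence $F\ge Y^3+\sum_cx_c^2-s/q\ge
\Theta-s/q$. Since $|Q(y)|\le s$, we have $E\ge\frac12\Theta-4s/q$.
This settles the case $\Theta\ge16s/q$.

On the set $\Theta\le16s/q$, the quantities $Y$, $|z|$ and $x_B\le
1/a+\sqrt b\,|z|\le1/a+4\sqrt{s/a}$ tend to zero uniformly as
$a\to\infty$. We have $W\ge3(t-\max_Bx_B)|z|^2$. Together with
\eqref{delta} this gives $W-\Delta\ge2|z|^2$ on that set, for large
$a$. The last term in \eqref{F} is at least $-3\sqrt{2s}\,Y^2|z|\ge
-|z|^2-\frac92sY^4$. Therefore
$$E\ge\bigl(\lambda-\tfrac12-\tfrac92sY\bigr)Y^3+\tfrac12|z|^2
\ge\tfrac14\Theta$$
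for large $a$. Finally $W-\Delta\in(z)^2$, and we let $\Psi$ be its
quadratic part at $x^0$.
\end{proof}

We fix such an $a$, with $\lambda>\frac12$. By Proposition
\ref{matrix}(a) we have $Q(y)\ge0$ for $y\ge0$. So \emph{$F$ is
nonnegative on the simplex, and $x^0$ is its only zero there.} For
$v\in V$, let $L_v$ be the graph on $C$ whose edges are the pairs
$\{c,c'\}$ with $\{v,c,c'\}\in G$.

\begin{lem}\label{rigid}
The identity is the only colouring of $\sigma$. If $L_v\subseteq
L_{v'}$, then $v=v'$.
\end{lem}

\begin{proof}
Let $\chi$ be a colouring of $\sigma$, and let $x$ be the image under
$\chi$ of the uniform distribution. Then $\lambda_G(x)\ge
\lambda_G(x^0)$, so $x=x^0$. Thus $\chi$ permutes $C$, and is an
automorphism of~$\sigma$. Two vertices in the same block lie in at
least $b-4$ non-edges, and two vertices in different blocks lie in at
most two. So $\chi$ preserves the partition into blocks. It therefore
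permutes the triples $\{c,c+1,c+2\}$, and hence the pairs $\{c,c+1\}$,
these being the pairs that lie in two such triples. So
$\chi(c)=\pm c+c_0$. The set $\{0,1,3\}$ consists of those $c$ whose
block contains neither $c+a$ nor $c-a$, and is therefore preserved.
Its three pairs have different cyclic distances, so $\chi$ fixes it
pointwise and is the identity.

Since $\sigma$ is regular with $\lambda q^3/6$ edges, each $L_c$ has
$q(q-s)/2$ edges. The same is true of each $L_i$. So we only need that
these graphs are distinct. The only isolated vertex of $L_c$ is $c$,
while $L_i$ has no isolated vertex and determines $\cP_i$.
\end{proof}


\section{The coefficients of a certificate}\label{sect:nec}

Here we prove part (3) of Theorem \ref{main}. The argument works for
every $M$, and indeed for every family for which the blow-ups of $G$
are admissible.

\begin{lab}
Suppose that \eqref{stat} holds over a field $k$ with $K\not\subseteq
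k$. Let $P_k\subseteq R_k$ be the preordering generated by the $x_v$.
Apply \ref{special} with $p_e=1$ for $e\in G$ and $p_e=0$ otherwise.
We get $\varphi\colon\cA\to R_k$ with $\varphi(T_k)\subseteq P_k$ and
$\varphi(\lambda-\rho)=F$. If the vertex $1$ has colour $v$, the
expectation of $d$ is $\frac13\partial_v\lambda_G$, where
$\partial_v=\partial/\partial x_v$. So the image of $\av{g(d-\rho)}$
is an $R_k$-linear combination of the elements
$$x_v(\partial_v\lambda_G-3\lambda_G)=\xi_v\lambda_G,\qquad
\xi_v:=x_v\Bigl(\partial_v-\sum_{v'}x_{v'}\partial_{v'}\Bigr).$$
Each derivation $\xi_v$ preserves the ideal generated by
$\sum_{v'}x_{v'}-1$, and it preserves each ideal $(y_i)$. Hence
\begin{equation}\label{derived}
(1+\varphi(\tau_0))F-\xi F\in P_k
\end{equation}
for a derivation $\xi$ of $R_k$ with $\xi y_i\in(y_i)$ for all~$i$.
\end{lab}

\begin{lab}
We eliminate $z$. Use the $y_i$ and $q-1$ of the $z_c$ as coordinates.
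By \eqref{Flocal}, the linear parts of the $\partial F/\partial z_c$
are the derivatives of the positive definite form $\Psi$. By the
formal implicit function theorem, the equations $\partial F/\partial
z_c=0$ have a solution $z=\zeta(y)$ in rational power series of order
at least two. The series $\tilde F(y)=F(y,\zeta(y))$ is $F_2+F_3+
\cdots$, with
$$F_2=\frac3q\,Q(y),\qquad F_3=\lambda Y^3-\frac3q\,YQ(y).$$
The substitution $z=\zeta(y)$ maps $P_k$ into $\widehat P_k$, because
the $x_c$ acquire the constant term $1/q$. It turns $\partial
F/\partial y_i$ into $\partial\tilde F/\partial y_i$, and it turns
$1+\varphi(\tau_0)$ into a series with positive constant term.
Dividing \eqref{derived} by this series, we find $h_1,\dots,h_m\in
k[[y]]$ with
\begin{equation}\label{reduced}
\tilde F-\sum_ih_iy_i\frac{\partial\tilde F}{\partial y_i}
\in\widehat P_k.
\end{equation}
\end{lab}

\begin{lab}
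Put $\eps_i=\frac12-h_i(0)$. The series \eqref{reduced} has order at
least two, and its quadratic part is $\frac3q\sum_{i,j}(\eps_i+\eps_j)
Q_{ij}y_iy_j$. By Lemma \ref{leading}, the matrix of this form is
decomposable over $k$. So all $\eps_i$ vanish, by Proposition
\ref{matrix}(c). The quadratic part is then zero, and by Euler's
identity the cubic part is
$$-\frac12F_3-\frac6q\sum_il_i(y)\,y_i(Qy)_i,$$
where $l_i$ is the linear part of $h_i$. At the vector $v\ge0$ from
Proposition \ref{matrix}(b), this takes the value $-\frac\lambda2
(\sum_iv_i)^3<0$. But by Lemma \ref{leading}, the lowest part of an
element of $\widehat P_k$ is nonnegative on $\R^m_{\ge0}$. This
contradiction proves (3). \qed
\end{lab}


\section{Existence of a certificate}\label{sect:ex}

We now work over $k=K$. We first find a certificate for the polynomial
$F$, and then lift it to the flag algebra. Both steps produce a
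multiplier, which is removed by the following lemma. The lemma and its
use in Proposition \ref{simplex} are a version of the local-global
criterion of \cite{s2} and \cite{bss}. We give the short proof.

\begin{lem}\label{cancel}
Let $f,w$ be elements of an algebra with an archimedean preordering.
Suppose that $w\succeq\delta$, $wf\succeq0$ and $f\succeq-Nwf$ for
some positive rational numbers $\delta$ and $N$. Then $f\succeq0$.
\end{lem}

\begin{proof}
After scaling $w$ we can assume $w\preceq1$ and $\delta<1$. Then
$g=1-w$ satisfies $0\preceq g^n\preceq(1-\delta)^n$ for all $n\ge1$,
and so
$$f=(1+g+\dots+g^{n-1})wf+g^nf\succeq\bigl(1-N(1-\delta)^n\bigr)wf.$$
For large $n$ the factor in front of $wf$ is positive.
\end{proof}

\begin{prop}\label{simplex}
We have $F-\frac12\Theta\in P_K$.
\end{prop}

\begin{proof}
By Proposition \ref{matrix}(a) we have $tQ(y)\in P_K$. In view of
\eqref{E} it suffices to show $E\in P_\Q$. We claim first that
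\begin{equation}\label{localrep}
E=\sum_jg_jh_j\quad\text{with $h_j\in P_\Q$, $g_j\in R_\Q$ and
$g_j(x^0)>0$.}
\end{equation}
By \eqref{Flocal}, $E$ is the sum of $\Psi-\frac12|z|^2$, of
$(\lambda-\frac12)Y^3$, and of finitely many terms $gz_cz_{c'}$ (with
$g\in\m$) and $3y_iy_jz_c$. For rational $\eps>0$ we have
\begin{align*}
gz_cz_{c'}+2\eps(z_c^2+z_{c'}^2)&=\bigl(\eps+\tfrac g4\bigr)
(z_c+z_{c'})^2+\bigl(\eps-\tfrac g4\bigr)(z_c-z_{c'})^2,\\
3y_iy_jz_c+\eps(z_c^2+y_i^2y_j)&=\eps\bigl(z_c+\tfrac3{2\eps}y_iy_j
\bigr)^2+\bigl(\eps-\tfrac9{4\eps}y_j\bigr)y_i^2y_j.
\end{align*}
Subtract all the multiples of $\eps$ that were added on the left from
$\Psi-\frac12|z|^2$ and from $(\lambda-\frac12)Y^3$. For small $\eps$
this leaves a positive definite rational quadratic form and a
polynomial in $y$ with nonnegative coefficients. This proves
\eqref{localrep}.

By P\'olya's theorem \cite{po}, an element of $R_\Q$ that is strictly
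positive on the simplex is a combination of monomials in the $x_v$
with nonnegative rational coefficients. In particular $P_\Q$ is
archimedean. By Lemma \ref{estimate} and compactness, there is an
integer $N>0$ such that all $g_j+NE$ are strictly positive on the
simplex. So $g_j+NE\succeq\delta$ for some rational $\delta>0$. With
$h=\sum_jh_j$ and $w=1+Nh$ we get
$$wE=\sum_j(g_j+NE)h_j\succeq\delta h.$$
By \eqref{localrep} we also have $E\succeq-N'h$ for some $N'>0$. Now
Lemma \ref{cancel} gives $E\in P_\Q$.
\end{proof}

\begin{lab}\label{damp}
We regard $Y$, $z_c$ and $\Theta$ as polynomials in the $x_v$, by
their defining formulas. Proposition \ref{simplex} gives a polynomial
$F_0\in K[x]$, congruent to $\lambda-\lambda_G$ modulo $\sum_vx_v-1$,
such that $F_0-\frac12\Theta$ lies in the preordering of $K[x]$
generated by the $x_v$. Put
$$F_n=\Bigl(\sum_vx_v\Bigr)^nF_0\qquad(n\ge1).$$
We shall substitute for $x_v$ the proportion of vertices whose colour
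can be recognized as $v$ from a labelled copy of $\sigma$. When edges
are missing, some vertices are not recognized. The extra factor makes
the resulting error small compared with their proportion:
\end{lab}

\begin{lem}\label{lipschitz}
There is a constant $\Lambda_0$ with the following property. If
$x,x'\in\R_{\ge0}^V$ and $x+x'$ lies in the simplex, then for all
$n\ge1$
$$F_n(x)\le F(x+x')+\frac{\Lambda_0}n\sum_vx'_v.$$
\end{lem}

\begin{proof}
Put $\beta=\sum_vx'_v$. The polynomial $F_0$ is a finite sum of terms
$gp^2$, where $g$ is a monomial with positive coefficient. For each
term we have $g(x)\le g(x+x')$ and $|p(x)|\le|p(x+x')|+\Lambda\beta$,
with a constant $\Lambda$. By the Cauchy--Schwarz inequality,
$$p(x)^2\le(1+n\beta)\Bigl(p(x+x')^2+\frac{\Lambda^2\beta}n\Bigr).$$
Multiply by $(1-\beta)^ng(x)$, use $(1-\beta)^n(1+n\beta)\le1$, and
sum over the terms.
\end{proof}

\begin{lab}
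We pass to the flag algebra of $\cF_M$. Identify $C$ with a subset of
$\N$, and let $1_\sigma\in\cA^C$ be the indicator that $C$ induces
exactly $\sigma$. Then $\cA^\sigma=1_\sigma\cA^C$ is an algebra with
unit $1_\sigma$ and archimedean preordering $1_\sigma T^C$. The
\emph{link} of a vertex outside $C$ is the graph of all pairs in $C$
that form an edge with it. We use the following elements:
\begin{itemize}
\item $X_v\in\cA^\sigma$, the class of the indicator that $C$ induces
$\sigma$ and a given further vertex has link $L_v$;
\item $\beta=1_\sigma-\sum_vX_v\in\cA^\sigma$;
\item $f=\lambda-\rho$ and $u=\av{1_\sigma}$ in $\cA$;
\item $D\in\cA$, the class of the indicator that $q+3$ given vertices
do not induce a blow-up of~$G$.
\end{itemize}
By Lemma \ref{rigid}, the following holds for every triple $e$
disjoint from $C$:
\begin{itemize}
\item[$(*)$]
\emph{If $C$ induces $\sigma$ and $C\cup e$ induces a blow-up of $G$,
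then each vertex of $e$ has link $L_v$ for exactly one colour $v$, and
$e$ is an edge if and only if these three colours form a member
of~$G$.}
\end{itemize}
In particular $\av\beta\preceq D$. Also $\beta\succeq0$, since the
$L_v$ are distinct.
\end{lab}

\begin{lem}\label{stab}
There are positive rational numbers $\delta$ and $N_0$ such that, for
every rational $N\ge N_0$, we have $u+Nf\succeq\delta$ for all
sufficiently large~$M$.
\end{lem}

\begin{proof}
Since $x^0$ is the only zero of $F$ on the simplex, we can choose
$N_0\ge\binom q3$ and $\delta>0$ with $\prod_{c\in C}x_c+N_0F\ge
2\delta$ on the simplex. Let $H$ be admissible on $M$ vertices, and
choose a colouring of $H$. Let $x_v$ be the proportion of vertices of
colour $v$, and $\mu$ the proportion of missing triples. The value of
$f$ at $H$ is $F(x)+\mu+O(1/M)$, with an absolute implied constant.
The value of $u$ is at least $\prod_cx_c-\binom q3\mu$. So the value
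of $u+Nf$ is at least $2\delta-O(N/M)$, and \eqref{values} applies.
\end{proof}

\begin{lem}\label{lift}
Put $\kappa=1/\binom{q+3}3$. For every rational $\eps>0$ there is $n$
such that, for all sufficiently large $M$,
$$f\succeq F_n(X)-\eps\beta+\kappa D\quad\text{in }\cA^\sigma.$$
\end{lem}

\begin{proof}
Choose $n$ with $\Lambda_0/n\le\eps/2$. Let $H$ be admissible on a set
of $M$ vertices containing $C$, and suppose that $C$ induces $\sigma$.
Choose a colouring of $H$. By Lemma \ref{rigid} it is the identity on
$C$. So a vertex of colour $v$ has its link contained in $L_v$, and by
the same lemma a vertex with link $L_v$ has colour $v$. Among the
$M'=M-q$ vertices outside $C$, let $x_v$ be the proportion with link
$L_v$, and let $x'_v$ be the proportion that have colour $v$ and a
smaller link. This divides these vertices into $2|V|$ classes. Let
$\mu$ be the proportion of missing triples among the triples
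outside~$C$.

For a monomial $g$ of degree $j\le M'$ in the variables $x_v,x'_v$,
let $g^\flat$ be the probability that $j$ distinct random vertices
outside $C$ lie, in order, in the classes named by the factors of $g$.
Extend $\flat$ linearly to polynomials of degree at most $M'$. It
annihilates the multiples of $\sum_v(x_v+x'_v)-1$. Relative to $C$,
the values of $f$, $F_n(X)$ and $\beta$ at $H$ are
$$\bigl(\lambda-\lambda_G(x+x')\bigr)^\flat+\mu,\qquad F_n(x)^\flat,
\qquad\sum_vx'_v,$$
and the value of $\kappa D$ is at most $\mu$. By \eqref{values} it is
therefore enough to show $p^\flat\ge-\eps\sum_vx'_v$ for the
polynomial
$$p=\lambda-\lambda_G(x+x')-F_n(x).$$

By \ref{damp}, $p$ is congruent modulo $\sum_v(x_v+x'_v)-1$ to a
polynomial in which every monomial contains one of the $x'_v$. Let $g$
be a monomial of degree $j$ that contains $x'_v$. Conditioning on the
corresponding vertex, and comparing sampling with and without
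replacement for the others, we get $|g^\flat-g(x,x')|\le
x'_v\,j^2/M'$. Hence
$$|p^\flat-p(x,x')|\le\frac{\Lambda_1}{M'}\sum_vx'_v,$$
where $\Lambda_1$ depends on $n$, but not on $M$ or $H$. By Lemma
\ref{lipschitz} we have $p(x,x')\ge-\frac\eps2\sum_vx'_v$. The
assertion follows as soon as $M'$ exceeds $2\Lambda_1/\eps$, $q+3$ and
the degrees of the polynomials involved.
\end{proof}

\begin{lab}
We now choose the constants. Take $\delta$ and $N_0$ from Lemma
\ref{stab}, and put
$$\eps=\frac{\kappa\delta}3,\qquad N_1=\frac{(\kappa N_0)^2}{4\eps},
\qquad N=\max\{N_0,N_1+1\}.$$
Take $n$ from Lemma \ref{lift}. None of these numbers depends on $M$.
Fix $M$ so large that Lemma \ref{lift} applies, and that Lemma
\ref{stab} applies to both $N_0$ and $N$. This completes the
definition of~$\cF$.

Averaging the inequality of Lemma \ref{lift}, and using $\av\beta
\preceq D$ and $u\succeq\delta-N_0f$, we get
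$$uf\succeq\av{F_n(X)}-\eps D+\kappa uD\succeq\av{F_n(X)}+2\eps D-
\kappa N_0fD.$$
Completing the square gives $\kappa N_0fD\preceq\eps D^2+N_1f^2$, and
we have $D^2\preceq D$. So the element $w=u+Nf$ satisfies
\begin{equation}\label{key}
w\succeq\delta,\qquad wf\succeq\av{F_n(X)}+\eps D+f^2,
\end{equation}
and the three terms on the right lie in $T_K$. To apply Lemma
\ref{cancel}, it remains to show that $f$ belongs to
$$J=\{g\in\cA:\ -N'wf\preceq g\preceq N'wf\text{ for some integer }
N'>0\}.$$
\end{lab}

\begin{lab}\label{ideals}
The set $J$ is an ideal. Indeed, $T_K$ is archimedean, and if $\pm
g\preceq h$ and $\pm g'\preceq h'$, then $\pm gg'\preceq hh'$, because
$$2(hh'\pm gg')=(h+g)(h'\pm g')+(h-g)(h'\mp g').$$
The ideal $J$ is convex, in the sense that $0\preceq g\preceq h\in J$
implies $g\in J$. Taking powers, we see that its radical $\sqrt J$ is
convex as well. By \eqref{key}, $J$ contains $wf$, $\av{F_n(X)}$, $D$
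and $f^2$.

Let $\varphi_0\colon\cA\to K$ be the homomorphism $\varphi$ of Section
\ref{sect:nec}, followed by evaluation at $x^0$. It gives the limiting
densities in the balanced blow-ups of~$\sigma$.
\end{lab}

\begin{lem}\label{radical}
For every $g\in\cA$ we have $g-\varphi_0(g)\in\sqrt J$.
\end{lem}

\begin{proof}
Let $\fa=\{h\in\cA^\sigma:\av{h^2}\in\sqrt J\}$. By convexity this is
an ideal, since $(h+h')^2\preceq2h^2+2h'^2$, and since $(hh')^2\preceq
N'h^2$ for large $N'$. We have $\av{h^2}-\av h^2=\av{(h-\av h)^2}
\succeq0$, computed in $\cA^C$. Therefore $\av\fa\subseteq\sqrt J$. In
particular $h^2\in\fa$ implies $h\in\fa$, so $\fa$ is a radical ideal.
If $h\succeq0$ and $\av h\in J$, then $h\in\fa$, because $h^2\preceq
N'h$ for large~$N'$.

The last remark applies to $\beta$. By \ref{damp} it also applies to
$(1-\beta)^nY(X)^3$ and to $(1-\beta)^nz_c(X)^2$, whose averages are
$\preceq2\av{F_n(X)}$. Likewise it applies to $(1-\beta)^nX_i^3$ for
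$i\in I$, as $X_i^3\preceq Y(X)^3$. It follows that $X_i$ and $z_c(X)$
lie in $\fa$, that is,
\begin{equation}\label{congr}
X_v\equiv x^0_v\pmod{\fa}\qquad(v\in V).
\end{equation}

Represent $g$ by a local function with a support $U$ that is disjoint
from $C$ and has at least three elements. For $\chi\colon U\to V$ let
$H_\chi$ be the corresponding blow-up of $G$, and put
$$p(x)=\sum_\chi g(H_\chi)\prod_{j\in U}x_{\chi(j)}.$$
Then $p(x^0)=\varphi_0(g)$. Represent $p(X)$ by using the vertex $j$
for the factor $X_{\chi(j)}$. By $(*)$, this local function agrees
with $1_\sigma g$, unless $C\cup e$ fails to induce a blow-up of $G$
for some triple $e\subseteq U$. Hence $\pm(ug-\av{p(X)})\preceq N'D$
for some $N'$. Together with \eqref{congr} this gives
$$ug\equiv\av{p(X)}\equiv\varphi_0(g)\,u\pmod{\sqrt J}.$$
Put $g_0=g-\varphi_0(g)$. Since $ug_0$ and $f$ lie in $\sqrt J$, so
does $wg_0$. Finally $0\preceq\delta g_0^2\preceq wg_0^2$, and so
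$g_0\in\sqrt J$.
\end{proof}

\begin{lab}
We finish the proof of Theorem \ref{main}. Put $w_0=\varphi_0(w)\ge
\delta$. By Lemma \ref{radical} we have $(w-w_0)^j\in J$ for some $j$.
Since $wf\in J$,
$$0\equiv(w-w_0)^jf\equiv(-w_0)^jf\pmod J.$$
So $f\in J$, and Lemma \ref{cancel} gives $\lambda-\rho\in T_K$. This
is~(2).

Any sequence of admissible $3$-graphs whose orders tend to infinity
has a subsequence along which all subgraph densities converge. The
limits define a homomorphism $\psi\colon\cA\to\R$ that is nonnegative
on $T_K$, see \cite[Section 3]{ra}. By (2) we have $\psi(\rho)\le
\lambda$. The balanced blow-ups of $\sigma$ attain this value, so
$\pi(\cF)=\lambda=1-s/q$. If $\psi(\rho)=\lambda$, then $\psi(wf)=0$,
so $\psi$ vanishes on $J$ and on $\sqrt J$. By Lemma \ref{radical}
this means $\psi=\varphi_0$. This proves (1), and (3) was shown in
Section \ref{sect:nec}. \qed
\end{lab}


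\section{Open questions}

\begin{lab}
The families in Theorem \ref{main} are far beyond the reach of
computation. How small can an example be? Is there one with a single
forbidden $3$-graph? Is there a single graph whose inducibility is
rational and has a certificate over $\R$, but not over~$\Q$?
\end{lab}

\begin{lab}
Our obstruction comes from vertices that do not occur in the extremal
construction, but could be added to it at no cost to first order.
Which conditions, verifiable from the extremal construction and a
numerical solution, guarantee that a rational certificate exists? When
one exists, how much larger than for a real certificate must the
flags be?
\end{lab}

\begin{lab}
The multiplier $1+\tau_0$ in \eqref{stat} is positive at the extremal
construction, and Section \ref{sect:nec} depends on this. Suppose that
$f\in\cA$ has rational coefficients and lies in $T_\R$. Is there
always an identity $\tau_1f=f^{2j}+\tau_2$ with $\tau_1,\tau_2\in
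T_\Q$ and $j\ge0$? Such an identity would give a rational proof of
$f\ge0$, though not one in the usual format.
\end{lab}


\begin{thebibliography}{99}

\bibitem{bt}
R.~Baber, J.~Talbot:
New Tur\'an densities for $3$-graphs.
Electron. J. Combin. \textbf{19}(2) (2012), P22.

\bibitem{brst}
G.~Blekherman, A.~Raymond, M.~Singh, R.~R.~Thomas:
Simple graph density inequalities with no sum of squares proofs.
Combinatorica \textbf{40} (2020), 455--471.

\bibitem{bss}
S.~Burgdorf, C.~Scheiderer, M.~Schweighofer:
Pure states, nonnegative polynomials and sums of squares.
Comment. Math. Helv. \textbf{87} (2012), 113--140.

\bibitem{dhmns}
S.~Das, H.~Huang, J.~Ma, H.~Naves, B.~Sudakov:
A problem of Erd\H os on the minimum number of $k$-cliques.
J. Combin. Theory Ser. B \textbf{103} (2013), 344--373.

\bibitem{dhjkv}
E.~Davey, E.~Hurley, R.~de Joannis de Verclos, R.~J.~Kang, J.~Volec:
Local flag algebras. arXiv:2607.12461.

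\bibitem{fv}
V.~Falgas-Ravry, E.~R.~Vaughan:
On applications of Razborov's flag algebra calculus to extremal
$3$-graph theory. arXiv:1110.1623.

\bibitem{gghlm}
S.~Gilboa, R.~Glebov, D.~Hefetz, N.~Linial, A.~Morgenstern:
On the local structure of oriented graphs -- a case study in flag
algebras. arXiv:1908.06480.

\bibitem{hn}
H.~Hatami, S.~Norine:
Undecidability of linear inequalities in graph homomorphism densities.
J. Amer. Math. Soc. \textbf{24} (2011), 547--565.

\bibitem{hi}
C.~J.~Hillar:
Sums of squares over totally real fields are rational sums of squares.
Proc. Amer. Math. Soc. \textbf{137} (2009), 921--930.

\bibitem{jphoy}
G.~Jeong, S.~Park, J.~Hyun, S.~Oum, H.~Yang:
Formalizing flag algebras in Lean. arXiv:2607.23500.

\bibitem{la}
S.~Laplagne:
Sum of squares decomposition of positive polynomials with rational
coefficients. arXiv:2312.16801.

\bibitem{pi}
O.~Pikhurko:
On possible Tur\'an densities.
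Israel J. Math. \textbf{201} (2014), 415--454.

\bibitem{pst}
O.~Pikhurko, J.~Slia\v can, K.~Tyros:
Strong forms of stability from flag algebra calculations.
J. Combin. Theory Ser. B \textbf{135} (2019), 129--178.

\bibitem{po}
G.~P\'olya:
\"Uber positive Darstellung von Polynomen.
Vierteljschr. Naturforsch. Ges. Z\"urich \textbf{73} (1928), 141--145.

\bibitem{ra}
A.~A.~Razborov:
Flag algebras.
J. Symbolic Logic \textbf{72} (2007), 1239--1282.

\bibitem{s1}
C.~Scheiderer:
Sums of squares of regular functions on real algebraic varieties.
Trans. Amer. Math. Soc. \textbf{352} (2000), 1039--1069.

\bibitem{s2}
C.~Scheiderer:
Distinguished representations of non-negative polynomials.
J. Algebra \textbf{289} (2005), 558--573.

\bibitem{s3}
C.~Scheiderer:
Sums of squares of polynomials with rational coefficients.
J. Eur. Math. Soc. \textbf{18} (2016), 1495--1513.

\end{thebibliography}

\end{document}
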